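\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}
\title{Polynomial--Time Universal Decoding for Arbitrary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Universal decoders for arbitrary channels are known to exist, but they search through exponentially many codewords. We show that such decoding is essentially no harder than sequential prediction. Suppose that the decoder is given a sequential probability assignment for the channel input given the output, which restarts $N$ times in a block of length $n$. We construct a random code of rate $R$, independent of both the channel and the assignment, that is reliably decodable from every input--output pair on which the assignment gains slightly more than $nR$ bits. The complexity is $n^{1+o(1)}$ when $N/\log n\to\infty$. This threshold is sharp: when $N/\log n\to0$, no code of positive rate can be decoded with $2^{n^{1/3}}$ evaluations of the assignment, even over channels that are almost noiseless. As a consequence of the positive result, one decoder of nearly linear complexity competes with all $S$--state decoding metrics over every channel, at a rate penalty of $O((\log S+\log\log n)/\log n)$. Under the sparse noisy parity assumption, this order cannot be improved when $S$ is a power of $n$. The guarantees concern rates, and the random coding error exponent is not preserved.
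\end{abstract}

\section{Introduction}

A receiver that does not know the channel cannot apply the maximum likelihood (ML) rule, and it needs a universal decoder. The statistical side of this problem is well developed. The computational side is not, since a universal decoder is usually specified by a metric that has to be maximized over the whole codebook.

For discrete memoryless channels, the maximum mutual information decoder of Goppa \cite{Goppa} attains the random coding exponent \cite{CK}. Ziv \cite{Ziv} obtained the analogous result for unifilar finite--state channels, using a metric based on Lempel--Ziv compression. Wider classes of channels were treated by Lapidoth and Ziv \cite{LZ} and by Feder and Lapidoth \cite{FL}. Miyamoto and Yang \cite{MY} search over noise patterns instead of codewords, which still takes exponential time in general.

A second line of work drops the channel model altogether. Lomnitz and Feder \cite{LF} measure the rate on the individual pair of input and output sequences. Merhav \cite{Merhav} allows an arbitrary channel and constructs a decoder that competes with a given class of metrics. Elkayam and Feder \cite{EF} develop this approach through the pairwise error probability. These works share one principle: any conditional probability assignment for the input can serve as a decoding metric, and it supports every rate below the number of bits that it saves per letter. Universal decoding is thereby reduced to universal prediction, for which fast algorithms abound. The reduction itself, however, takes exponential time.

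Efficient codes are known in narrower settings. For a known channel with memory, one may decode many blocks in parallel and let each block use its own decoded past. This was done by Pfister, Soriaga and Siegel \cite{PSS} and, for additive hidden Markov noise, by Guruswami, Nakkiran and Sudan \cite{GNS}. In both cases the code is tailored to the channel. Hassani and Urbanke \cite{HU} construct polar codes that are universal over symmetric memoryless channels. Smith \cite{Smith} and Guruswami and Smith \cite{GS} handle arbitrary additive errors of bounded weight. On the negative side, Yasunaga \cite{Yasunaga} shows that low noise entropy alone does not imply efficient decodability.

In this paper, we make the reduction from decoding to prediction efficient, for arbitrary channels, and we determine when this is possible. There are three results.
\begin{enumerate}
\item A single random code can be decoded, at a cost of $n^{1+o(1)}$, with any sequential predictor that restarts $\omega(\log n)$ times. The rate is the one that the predictor supports under exhaustive search, on each individual input--output pair (Theorem 1).
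\item With $o(\log n)$ restarts, no positive rate is achievable by any code whose decoder uses the predictor as a black box a feasible number of times (Theorem 3).
\item For the finite--state metrics of \cite{Ziv} and \cite[Section 4]{Merhav}, we obtain a universal decoder of nearly linear complexity (Theorem 2). Its rate penalty has the optimal order for polynomially many states, under a standard hardness assumption (Theorem 4).
\end{enumerate}

Several ingredients of the construction have precedents. These are nested inner codes \cite{BZ}, parallel decoding \cite{PSS,GNS}, staggered rows \cite{HU}, random interleaving \cite{Smith}, and the random shifts that Haitner, Reingold and Vadhan \cite{HRV} use to equalize conditional entropies. The new points are the pointwise guarantee for an arbitrary predictor and the matching threshold. Theorem 4 adapts a construction of Sharan, Kakade, Liang and Valiant \cite{SKLV} from prediction to channel coding; see also \cite{GNS,HJW}.

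The paper is organized as follows. Section 2 fixes the notation and the problem. Section 3 states, illustrates and proves the main result. Section 4 applies it to finite--state metrics, and Section 5 proves the two converse results.

\section{Notation Conventions and Problem Formulation}

\subsection{Notation Conventions}

Capital letters denote random variables and lower case letters denote their values. Vectors are in bold face, and $x^i=(x_1,\ldots,x_i)$. Logarithms are to the base 2, $[t]_+=\max\{t,0\}$, and $h_2$ is the binary entropy function. Empirical entropies are denoted by $\hat H$.

The input alphabet $\calX$ is finite and has at least two letters. We fix a distribution $Q$ on $\calX$ with positive rational probabilities, extend it to vectors as a product, and put
\[
\mu=\log\frac{1}{\min_xQ(x)}\ge1 .
\]
Complexity is measured in arithmetic operations and draws of random symbols. Unless stated otherwise, the constants in $O(\cdot)$ depend only on $Q$, the alphabets, and parameters that are held fixed.

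\subsection{Problem Formulation}

The channel is an arbitrary conditional distribution $P(\by|\bx)$, $\bx\in\calX^n$. A random code of rate $R$ has at least $2^{nR}$ equiprobable messages. As in \cite{Merhav}, the encoder and the decoder know the realization of the code, while the channel sees only the transmitted word.

Divide $\{1,\ldots,n\}$ into $N$ consecutive {\it segments} whose lengths differ by at most one, and let $L=\lceil n/N\rceil$. A {\it model} is a sequential probability assignment
\[
p(\bx|\by)=\prod_{i=1}^n p_i(x_i|x^{i-1},\by).
\]
It is {\it $N$--segmented} if each $p_i$ depends on $x^{i-1}$ only through the letters that lie in the segment of $i$. The dependence on $i$, on these letters, and on all of $\by$ is unrestricted. An {\it evaluation} of the model returns one conditional probability. The model need not bear any relation to the channel. Its {\it gain} on a pair $(\bx,\by)$ is
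\[
U_p(\bx,\by)=\frac1n\log\frac{p(\bx|\by)}{Q(\bx)}\le\mu .
\]

Suppose that $\lceil2^{nR}\rceil$ codewords are drawn independently from $Q$, and that the decoder maximizes $U_p$ over all of them. Markov's inequality and the union bound give, as in \cite[Section 4]{Merhav},
\begin{equation}
\label{exhaustive}
\Pr\{\mbox{error}\mid\bX=\bx,\bY=\by\}\le2^{-n[U_p(\bx,\by)-R]_+}.
\end{equation}
Thus, exhaustive search succeeds whenever the gain exceeds the rate. We seek a code, chosen without knowledge of $P$ or $p$, on which an efficient decoder succeeds under the same condition.

\section{Main Result}

\begin{theorem}
Let $d\ge3$ and $g$ be integers, let $q=2^g$, and suppose that
\[
d\le q\le N/d,\qquad \mu\le dg\le L .
\]
For every $R>0$, there are a random code of rate $R$, depending on neither the channel nor the model, and a decoder with the following properties.
\begin{enumerate}
\item[(a)] For every message, the transmitted word has distribution $Q$.
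\item[(b)] For every channel, every $N$--segmented model $p$, every message, and every pair of positive probability with $U_p(\bx,\by)\ge R+72\mu/d$,
\begin{equation}
\label{main}
\Pr\{\mbox{\rm error}\mid\bX=\bx,\bY=\by\}\le16\mu n\,e^{-2q/(9d^2)}.
\end{equation}
\item[(c)] Drawing the code, encoding and decoding take $O(nq^d)$ operations and at most $nq^d$ evaluations of $p$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Suppose that $N/\log n\to\infty$ and $N\le n/\log n$. Then there are $\epsilon_n\to0$ and a scheme with $n^{1+o(1)}$ operations and evaluations, whose error probability is $n^{-\omega(1)}$ on every pair with $U_p(\bx,\by)\ge R+\epsilon_n$.
\end{corollary}

To obtain the corollary, let $d\to\infty$ so slowly that $d^2\le\log n$ and $2d^4\log n\le N$. Let $q$ be the power of 2 in $[d^3\log n,2d^3\log n)$. Then $dg=o(\log n)$, so the hypotheses of Theorem 1 hold for large $n$ and $q^d=n^{o(1)}$. The bound (\ref{main}) is at most $16\mu n\,e^{-2d(\log n)/9}$.

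\medskip\noindent
{\it Discussion.} Two difficulties stand between (\ref{exhaustive}) and an efficient decoder. First, a predictor is useful only when it is fed the correct past, so decisions must be made reliably and in order. Second, the gain may be spread over the block in a very uneven manner, and the encoder does not know where it lies. A decoder that proceeds from left to right is stopped by the first long stretch in which the model predicts poorly.

Our decoder advances through many segments at once, at randomly staggered positions. At every step it therefore sees a random sample of the whole block, and the well--predicted positions in the sample compensate for the others. There are order $n$ steps and all of them must succeed. This is why the sample size, and hence $N$, has to exceed $\log n$.

The following two examples show that segmentation is a mild restriction. In both, we take $N=\lceil\log^2n\rceil$.

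\medskip\noindent
{\it Example 1.} Given $G$ segmented models, assign to each segment the average of the $G$ probabilities that they assign to it. The resulting model $p$ is segmented, and its gain is at least the largest of the $G$ gains, minus $(N\log G)/n$.

Now fix $c$ and take the first $n$ programs of a universal machine. Give each program the index $i$, the output $\by$ and the past of the current segment. Stop it after $n^c$ steps, and replace an invalid answer by $Q$. Corollary 1 then yields one polynomial--time decoder that, for large $n$, achieves the gain of every segmented model computable in time $n^c$, up to $o(1)$. This holds simultaneously for all channels. $\Box$

\medskip\noindent
{\it Example 2.} Let the channel have $G$ hidden states and transition laws $P_i(y_i,s_{i+1}|x_i,s_i)$, which are known to the decoder and may vary arbitrarily with $i$. Given $\by$ and the states at the segment boundaries, the input segments are independent. For each segment, average its conditional law uniformly over the $G^2$ pairs of boundary states, using $Q$ for impossible pairs. Let $p$ be the product of these averages.

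The true posterior is a convex combination of products of such conditional laws, and each product is at most $G^{2N}p(\bx|\by)$. Hence
\[
U_p(\bx,\by)\ge\frac1n\log\frac{P(\by|\bx)}{P(\by)}-\frac{2N\log G}{n}.
\]
The model is evaluated by forward--backward recursions. For $G$ polynomial in $n$, we obtain polynomial--time decoding at the information density of the realized pair. No stationarity or mixing is needed, and the encoder knows nothing about the channel. $\Box$

\medskip\noindent
{\it Proof of Theorem 1.} Put
\[
\ell=\lfloor dg/\mu\rfloor,\qquad J=\lceil L/\ell\rceil,\qquad T=Jd,\qquad D=\lfloor N/q\rfloor,\qquad \Lambda=\frac{NTg}{n}.
\]
We have $dg/(2\mu)\le\ell\le L$, $J\le2L/\ell$ and $n\le NL\le2n$. It follows that
\begin{equation}
\label{Lambda}
\mu\le\Lambda\le8\mu .
\end{equation}
Let $K=\lceil q(R/\Lambda+2/d)\rceil$. If $K>q$, then $R>\mu-16\mu/d$ and (b) is vacuous. We therefore assume that $K\le q$. Since $q\ge d$,
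\begin{equation}
\label{K}
\frac R\Lambda+\frac2d\le\frac Kq\le\frac R\Lambda+\frac3d .
\end{equation}

\smallskip\noindent
{\it The code.} Divide every segment into $J$ consecutive {\it cells} of at most $\ell$ letters each, allowing empty cells. For each cell $B$ and each {\it label} $v\in\mathbb F_q^d$, draw a word $c_B(v)\in\calX^{B}$ according to $Q$, all independently. The encoder will choose a label $v_B$ for every cell and transmit $c_B(v_B)$ in that cell. The labels of a segment, read from left to right, form a string of $T$ {\it digits} from $\mathbb F_q$.

Form $q$ {\it lanes} with $D$ slots each, and fill the $qD\le N$ slots with distinct segments, uniformly at random. A lane is then a string of $DT$ digits, numbered $0,\ldots,DT-1$. Draw independent uniform shifts $\sigma_1,\ldots,\sigma_q\in\{0,\ldots,T-1\}$, and place digit $a$ of lane $w$ in {\it column} $a+\sigma_w$. The columns $T,\ldots,DT-1$ contain one digit from every lane, and we call them {\it active}.

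Each active column carries a codeword of the Reed--Solomon code of length $q$ and dimension $K$ over $\mathbb F_q$. The message consists of the information digits of these codewords. All other digits, including those of segments that were not placed in a slot, are set to zero.

Since $(D-1)q\ge N-2q\ge(1-2/d)N$, the number of message bits is
\[
(D-1)TKg\ \ge\ n\Lambda\Big(1-\frac2d\Big)\frac Kq\ \ge\ n\Lambda\Big(\frac Kq-\frac2d\Big)\ \ge\ nR .
\]

\smallskip\noindent
{\it The decoder.} For a word $\bu$ on a cell $B$, let $p_B(\bu)$ be the probability that the model assigns to $\bu$, given $\by$ and the transmitted letters that precede $B$ in its segment. Define
\[
\iota_B(\bu)=\log\frac{p_B(\bu)}{Q(\bu)} .
\]
For the transmitted word,
\begin{equation}
\label{sum}
\sum_B\iota_B(\bx_B)=nU_p(\bx,\by),\qquad \iota_B(\bx_B)\le\ell\mu\le dg .
\end{equation}

The active columns are decoded in increasing order. Suppose that all earlier ones were decoded correctly, and consider the digit that a lane contributes to the current column. Say that it is digit number $t+1$ of the label of cell $B$, where $0\le t<d$.

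All earlier digits of this lane are known. Thus, the decoder knows the first $t$ digits of $v_B$, as well as the letters that precede $B$ in its segment. Because the model is segmented, it can compute $\iota_B$. It forms the list
\[
\mathcal L_{B,t}=\big\{v:\ v\mbox{ and }v_B\mbox{ agree in the first }t\mbox{ digits},\ \ \iota_B(c_B(v))\ge(d-t+1)g\big\}.
\]
If the list has exactly one member, digit $t+1$ of that member is taken as a guess. Otherwise, an erasure is declared.

The $q$ guesses and erasures are passed to a Reed--Solomon decoder, which corrects $e$ errors and $f$ erasures whenever $2e+f\le q-K$. Equivalently, the column is recovered whenever the number of correct guesses, minus the number of wrong guesses, is at least $K$.

\smallskip\noindent
{\it The error probability.} Fix the message. The labels are determined by the placement of the segments and by the shifts. Reindex the inner codebooks by $c'_B(v)=c_B(v_B+v)$. Given the placement and the shifts, the words $c'_B(v)$ are independent with distribution $Q$, and $\bX$ is the concatenation of the words $c'_B(0)$. This proves (a).

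It also shows that $(\bX,\bY)$ is independent of the placement, the shifts, and the words $c'_B(v)$ with $v\ne0$, and that these objects are mutually independent. We may therefore fix $(\bx,\by)$ without changing their joint law.

For the lists computed with the correct past, define
\[
\phi_{B,t}=1\{v_B\in\mathcal L_{B,t}\}-2\cdot1\{\mathcal L_{B,t}\mbox{ contains a label other than }v_B\}\ \in\ [-2,1].
\]
Score a correct guess by $1$, an erasure by $0$, and a wrong guess by $-1$. In every case the score is at least $\phi_{B,t}$. By induction on the columns, decoding succeeds if the sum of the variables $\phi$ is at least $K$ in every active column. Given $(\bx,\by)$, the variable $\phi_{B,t}$ is a function of $\{c'_B(v),\ v\ne0\}$ alone.

We next bound the average of $\mathbf E\phi_{B,t}$. A wrong label has a word drawn from $Q$, and $\sum_{\bu}Q(\bu)2^{\iota_B(\bu)}=1$. By Markov's inequality, it passes the threshold with probability at most $q^{-(d-t+1)}$. Fewer than $q^{d-t}$ wrong labels have the correct prefix, so the second indicator has expectation at most $1/q\le1/d$.

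The first indicator equals one exactly when $\iota_B(\bx_B)\ge(d-t+1)g$. By the upper bound in (\ref{sum}), the number of such $t$ is
\[
\big[\lfloor\iota_B(\bx_B)/g\rfloor-1\big]_+\ \ge\ \iota_B(\bx_B)/g-2 .
\]
Summing over the $NJ$ cells and dividing by the number of digits, $NT=NJd$, we obtain
\begin{equation}
\label{mean}
\bar\phi:=\frac1{NT}\sum_{B,t}\mathbf E\phi_{B,t}\ \ge\ \frac{U_p(\bx,\by)}{\Lambda}-\frac4d\ \ge\ \frac R\Lambda+\frac5d\ \ge\ \frac Kq+\frac2d .
\end{equation}
The last two steps use the hypothesis of (b), together with (\ref{Lambda}) and (\ref{K}).

Fix an active column $s$. Let $r_w$ be the segment to which the digit of lane $w$ belongs. Its position within that segment is $\tau_w=(s-\sigma_w)\bmod T$, so the $\tau_w$ are independent and uniform. For every value of the shifts, the column meets $q$ distinct slots. Hence $(r_1,\ldots,r_q)$ is a uniform sample without replacement from the $N$ segments, and it is independent of $(\tau_1,\ldots,\tau_q)$.

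Let $\psi(r)\in[-2,1]$ be the average of $\mathbf E\phi_{B,t}$ over the $T$ digits of segment $r$. The average of $\psi$ over all segments is $\bar\phi$. Hoeffding's inequality \cite{Hoeffding} states that the mean of $q$ variables with range 3 falls below its expectation by $1/d$ or more with probability at most $e^{-2q/(9d^2)}$. It holds both for independent variables and for sampling without replacement.

Apply it first to $\psi(r_1),\ldots,\psi(r_q)$. Then condition on $r_1,\ldots,r_q$. The $q$ variables $\phi$ of the column now depend on distinct shifts and on the codebooks of distinct segments. They are therefore independent, with means $\psi(r_w)$, and the inequality applies again. By (\ref{mean}), their sum is less than $K$ with probability at most $2e^{-2q/(9d^2)}$. There are fewer than $NT\le8\mu n$ active columns, and (\ref{main}) follows.

\smallskip\noindent
{\it The complexity.} The inner codebooks contain $nq^d$ letters, and computing $\iota_B$ for all of their words takes at most $nq^d$ evaluations. The $d$ lists of a cell are found by inspecting at most $2q^d$ labels, and there are $NJ\le8n$ cells. Finally, there are at most $8\mu n/q$ active columns, each of which is encoded and decoded in $O(q^3)$ operations. This proves (c) and completes the proof of Theorem 1. $\Box$

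\medskip
The theorem has two limitations.
\begin{enumerate}
\item The bound (\ref{main}) is weaker than (\ref{exhaustive}), and it does not preserve the random coding exponent. To our knowledge, attaining that exponent at all rates with polynomial worst--case decoding time is open even for a known binary symmetric channel.
\item The code is structured, so its codewords are not pairwise independent. It shares only the marginal distribution $Q$ with the ensembles of \cite{Merhav}. Since the channel is arbitrary, this is what allows the two to be compared: they induce the same distribution of $(\bX,\bY)$.
\end{enumerate}

\section{The Class of Finite--State Decoding Metrics}

We now let $\calY$ be finite and $\by\in\calY^n$, and we compete with a class of decoders in the sense of \cite{Merhav}. A finite--state metric has the form
\[
m_\theta(\bx,\by)=\sum_{i=1}^n\theta(x_i,y_i,s_i),\qquad s_{i+1}=f(x_i,y_i,s_i).
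\]
Let $\Theta_S$ index all such metrics with at most $S$ states. The real weights, the next--state function and the initial state are all arbitrary. Let $\bar P_{e,\theta}(R,n)$ be the average error probability of the decoder that maximizes $m_\theta$ over $\lceil2^{nR}\rceil$ codewords drawn independently from $Q$. Ties count as errors.

\begin{theorem}
For every $\alpha>0$ there is a constant $C=C(\alpha,Q,|\calY|)$ with the following property. For all large $n$ and every $R>0$, there are a random code of rate $R$ and a decoder, of total complexity $O(n^{1+\alpha})$, whose average error probability satisfies
\begin{equation}
\label{fs}
\bar P_{e,u}(R,n)\le2\inf_{\theta\in\Theta_S}\bar P_{e,\theta}(R+\Delta_n,n)+2^{-\log^2n},
\qquad
\Delta_n=C\,\frac{\log S+\log\log n}{\log n},
\end{equation}
simultaneously for every channel and every $S$.
\end{theorem}

Apart from the additive term, (\ref{fs}) has the form of the second inequality of \cite[Theorem 1]{Merhav}. In particular, the decoder achieves every rate that random coding achieves with any sequence of metrics having $n^{o(1)}$ states.

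\medskip\noindent
{\it Proof.} In Theorem 1, take $N=\lceil\sqrt n\rceil$, let $q$ be the power of 2 in $[\log^4n,2\log^4n)$, and let $d=\lfloor(\alpha\log n)/(2g)\rfloor$. For large $n$, the hypotheses hold and (\ref{main}) is at most $2^{-\log^2n}$. Moreover, $q^d\le n^{\alpha/2}$ and $1/d=O(\log\log n/\log n)$.

We first choose the model. Let
\[
k=\Big\lfloor\frac{\log n}{4\log(|\calX||\calY|)}\Big\rfloor,\qquad A=(|\calX||\calY|)^k\le n^{1/4}.
\]
Divide each segment into blocks of $k$ letters and a remainder of fewer than $k$ letters. The remainders are modeled by $Q$. An input block $\tilde x$ that faces the output block $\tilde y$ receives the Laplace probability
\[
\frac{\nu(\tilde x,\tilde y)+1}{\nu(\tilde y)+|\calX|^k},
\]
where $\nu$ counts occurrences among the earlier blocks of the same segment. The probabilities of single letters are obtained by marginalization. If the counts are kept in a prefix tree, each evaluation made by the decoder costs a power of $\log n$. The total complexity is then $O(n^{1+\alpha})$.

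Let $b\le n/k$ be the total number of blocks, and let $\hat H(\tilde X|\tilde Y)$ be their empirical conditional entropy. For one segment and one $\tilde y$, the product of the Laplace probabilities is the reciprocal of
\[
\binom{\nu(\tilde y)+|\calX|^k-1}{|\calX|^k-1}\cdot\frac{\nu(\tilde y)!}{\prod_{\tilde x}\nu(\tilde x,\tilde y)!},
\]
where $\nu$ now denotes the final counts. The first factor is at most $(n+1)^{|\calX|^k}$. The logarithm of the second is at most $\nu(\tilde y)$ times the corresponding empirical entropy. The remainders have probability at least $2^{-Nk\mu}$. By the concavity of entropy,
\begin{equation}
\label{upper}
-\log p(\bx|\by)\le b\hat H(\tilde X|\tilde Y)+NA\log(n+1)+Nk\mu .
\end{equation}

Next, fix $\theta\in\Theta_S$ and consider the pairwise error probability
\[
\Pi_\theta(\bx,\by)=Q\{\bx':\ m_\theta(\bx',\by)\ge m_\theta(\bx,\by)\}.
\]
We use the permutation argument of \cite{Ziv}. Classify the blocks by the output block and by the states $\Sigma$ and $\Sigma'$ on entering and leaving it. Permuting the input blocks within a class changes neither these states, nor $m_\theta$, nor $Q(\bx)$.

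There are at most $S^2|\calY|^k$ classes. By the standard lower bound on the size of a type class \cite{CK}, the logarithm of the number of distinct words so obtained is at least
\[
b\hat H(\tilde X|\tilde Y,\Sigma,\Sigma')-S^2A\log(n+1)\ \ge\ b\hat H(\tilde X|\tilde Y)-2b\log S-S^2A\log(n+1).
\]
Each of these words contributes $Q(\bx)$ to $\Pi_\theta$. Combining this with (\ref{upper}), we find for $S\le n^{1/4}$ that
\begin{equation}
\label{compare}
-\frac1n\log\Pi_\theta(\bx,\by)\le U_p(\bx,\by)+\frac{2\log S}{k}+O(n^{-1/4}\log n).
\end{equation}

Let $R'=R+\Delta_n$. If $C$ is large enough, (\ref{compare}) shows that
\[
U_p(\bx,\by)<R+72\mu/d\quad\Longrightarrow\quad\Pi_\theta(\bx,\by)\ge2^{1-nR'} .
\]
For $S>n^{1/4}$, the conclusion holds on every pair once $C\ge4(\mu+1)$, because $\Pi_\theta\ge Q(\bx)\ge2^{-n\mu}$.

When $\Pi_\theta\ge2^{1-nR'}$, the reference decoder faces at least $1/\Pi_\theta$ independent competitors, and so it errs with probability at least $1-1/e>1/2$. By Theorem 1(a), the pair $(\bX,\bY)$ has the same distribution in both systems. Therefore,
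\[
\Pr\{U_p(\bX,\bY)<R+72\mu/d\}\le2\bar P_{e,\theta}(R',n).
\]
On the complementary event, Theorem 1(b) applies. Since $\theta$ was arbitrary, (\ref{fs}) follows. $\Box$

\section{Converse Results}

We now show that neither the number of segments in Corollary 1 nor the dependence on $S$ in Theorem 2 is an artifact of the construction. Throughout this section, the alphabets are binary, $Q$ is uniform, and the channel is $\bY=\bX\oplus\bZ$, with $\bZ$ independent of $\bX$. The codes are arbitrary.

\subsection{The Number of Segments}

In the next theorem there is no mismatch, since the decoder may evaluate the true likelihood. Its computation is unlimited, and only the number of evaluations is restricted.

\begin{theorem}
Fix $R>0$ and $\delta\in(0,1/2]$, and let
\[
1\le N\le\frac{\log n}{5\log(1/\delta)} .
\]
Consider any random code of rate $R$, chosen independently of the model, and any decoder that makes at most $2^{n^{1/3}}$ evaluations. Then there is a noise distribution $P_Z$ such that
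\begin{enumerate}
\item[(a)] the model $p(\bx|\by)=P_Z(\bx\oplus\by)$ is $N$--segmented, and $U_p(\bX,\bY)\ge1-2\delta$ with probability one;
\item[(b)] the error probability of the decoder, when it is given this model, is $1-o(1)$.
\end{enumerate}
\end{theorem}

When $N=o(\log n)$, we may take $\delta$ as small as we wish. For the same noise entropy rate, the efficiently achievable rate thus jumps from zero to the full value $1-2\delta$ as $N$ passes through the order of $\log n$.

\medskip\noindent
{\it Proof.} We choose the noise distribution at random. Divide each segment into $J=\lceil\sqrt n\rceil$ consecutive {\it pieces} of at most $b=\lceil L/J\rceil$ bits. Let $(r,j)$ denote piece $j$ of segment $r$. Declare each piece {\it free}, independently, with probability $\delta$.

On a free piece, the noise is uniform. On any other piece $(r,j)$, it equals $F_{r,j}$ applied to the earlier noise in segment $r$. Here the $F_{r,j}$ are independent, uniformly random functions. These rules define the conditional probabilities of $p$ for every past, and $p$ is $N$--segmented.

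The gain is one minus the fraction of bits that lie in free pieces. Since $NJb=n(1+o(1))$, part (a) holds for all but an $o(1)$ fraction of our random choices. It suffices to show that the probability of correct decoding, averaged over these choices, is $o(1)$.

We tell the decoder which pieces are free, and we let it query the functions $F$ directly. One query suffices to answer one evaluation. We also fix the realization of the code, as all the bounds below are uniform in it.

\smallskip\noindent
{\it An equivalent experiment.} When averaged over $F$, the noise is uniform on $\{0,1\}^n$. Given the noise, $F$ is uniform, except that each $F_{r,j}$ takes the true noise prefix to the true noise piece. We call these arguments {\it planted}.

We may thus generate the experiment as follows. Draw the free pieces, a uniform word $\bY$, uniform functions $F^0$, and the coins of the decoder. Denote this collection by $\Omega$. It is independent of the message and of $\bX$. Then put $\bZ=\bX\oplus\bY$, and obtain $F$ by overwriting $F^0$ at the planted arguments.

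\smallskip\noindent
{\it Blocking positions.} A {\it position} is a vector $\bj=(j_1,\ldots,j_N)\in\{0,\ldots,J\}^N$. There are $2^{O(\log^2n)}$ positions. Let $\bx_{\bj}$ consist of the first $j_r$ pieces of each segment $r$ of $\bx$, and put
\[
h_{\bx}(\bj)=-\log\Pr\{\bX_{\bj}=\bx_{\bj}\},\qquad\lambda=2n^{1/3}.
\]
Segment $r$ is {\it unfinished} at $\bj$ if $j_r<J$, and its {\it next piece} is then $(r,j_r+1)$. This piece is {\it hidden} if increasing $j_r$ by one increases $h_{\bx}$ by more than $\lambda$. In other words, its value has conditional probability less than $2^{-\lambda}$, given $\bx_{\bj}$.

Call $\bj$ {\it blocking} if $h_{\bx}(\bj)\le nR/2$ and the next piece of every unfinished segment is both free and hidden. We claim that a blocking position exists with probability $1-o(1)$.

A piece has at most $2^b$ values. Hence, for a given position and segment, the increment of $h_{\bX}$ exceeds $b+\lambda$ with probability at most $2^{-\lambda}$. By the union bound, we may restrict attention to words $\bx$ for which all increments are at most $b+\lambda$. Fix such a word, start from $\bj=0$, and repeat the following round.
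\begin{enumerate}
\item As long as some unfinished segment has a next piece that is not hidden, advance that segment by one piece.
\item Inspect the next pieces of all unfinished segments. If all are free, stop. Otherwise, advance by one piece each segment whose next piece is not free.
\end{enumerate}

In step 2, each of the pieces in question is either inspected for the first time or already known to be free. So every round stops with conditional probability at least $\delta^N\ge n^{-1/5}$. The procedure therefore stops within $\rho=\lceil n^{1/4}\rceil$ rounds, except with probability at most $\exp(-n^{1/20})$.

Step 1 makes at most $NJ$ advances in total, and each adds at most $\lambda$ to $h_{\bx}$. Step 2 makes at most $\rho N$ advances. At the final position,
\[
h_{\bx}(\bj)\le NJ\lambda+\rho N(b+\lambda)=O(n^{5/6}\log n).
\]
For large $n$ this position is blocking, which proves the claim.

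\smallskip\noindent
{\it The decoder cannot pass a blocking position.} For each fixed $\bj$, consider a simulated run of the decoder, in which $F^0$ is overwritten only at the planted arguments of the pieces $(r,j)$ with $j\le j_r$. This run is a function of $\Omega$ and $\bX_{\bj}$. Let $E_{\bj}$ be the event that at least one of the following occurs.
\begin{enumerate}
\item[(i)] For some $r$, the next piece of segment $r$ is hidden at $\bj$, and the simulated run queries some $F_{r,j}$, $j\ge j_r+2$, at an argument that contains the true noise on that piece.
\item[(ii)] We have $h_{\bX}(\bj)\le nR/2$, and the simulated run outputs the correct message.
\end{enumerate}

Given $\Omega$ and $\bX_{\bj}$, the queries are fixed. Each query of the type in (i) names one value for a next piece of $\bX$. That value is both correct and hidden with probability at most $2^{-\lambda}$. Thus, (i) has probability at most $2^{n^{1/3}-\lambda}=2^{-n^{1/3}}$.

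At most $2^{nR/2}$ values of $\bX_{\bj}$ satisfy the inequality in (ii). Given $\Omega$, they lead to at most $2^{nR/2}$ outputs. The message is uniform and independent of $\Omega$, so (ii) has probability at most $2^{-nR/2}$. By the union bound, with probability $1-o(1)$ none of the events $E_{\bj}$ occurs.

Finally, suppose that $\bj$ is blocking and that $E_{\bj}$ does not occur. The real run and the simulated run can first differ only at a planted argument of a piece $(r,j)$ with $j>j_r$. The piece $(r,j_r+1)$ is free and has no function, so $j\ge j_r+2$. Such a query is excluded by (i). The two runs therefore coincide, and by (ii) their output is wrong. $\Box$

\subsection{The Rate Penalty}

Without a complexity constraint, the penalty in Theorem 2 can be made much smaller. Indeed, for $S\le n$ there are only $2^{O(S\log n)}$ choices of a machine and a joint type of inputs, outputs and states. The method of \cite[Section 4]{Merhav} therefore gives a penalty of $O(S(\log n)/n)$. This vanishes when $S=n^{\beta}$ with $\beta<1$, whereas the penalty in Theorem 2 is then $O(\beta)$. We show that the gap is unavoidable under the sparse noisy parity assumption \cite{Alekhnovich,ABW}, in the following form.

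\medskip\noindent
{\it Assumption A.} There is a rational $\eta\in(0,1/2)$ such that the following holds for all large $k$ divisible by 3. Let $M=2^b$, and let $t:\{0,1\}^b\to\{0,1\}$ be a uniformly random function. A sample is
\[
\big(u_1,\ldots,u_k,\ t(u_1)\oplus\cdots\oplus t(u_k)\oplus e\big),
\]
where the $u_i$ are independent and uniform, and $e$ is an independent Bernoulli$(\eta)$ bit. Every probabilistic algorithm with running time polynomial in $M$ has advantage $o(1/b)$ in distinguishing $M^{k/3}$ independent samples from uniform bits.

\medskip
The known polynomial--time attacks require about $M^{k/2}$ samples.

\begin{theorem}
Suppose that Assumption A holds, and fix such a $k$. Let $n=2^{bk/3}$, $S=n^{9/k}$, and
\[
C_k=\frac{1-h_2(\eta)}{k+1}\ \ge\ \frac{1-h_2(\eta)}{18}\cdot\frac{\log S}{\log n}.
\]
There is a family of additive channels such that, as $b\to\infty$,
\begin{enumerate}
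\item[(a)] for every $R<C_k$, $\inf_{\theta\in\Theta_S}\bar P_{e,\theta}(R,n)\to0$ uniformly over the family;
\item[(b)] every scheme of fixed positive rate that draws its code, encodes and decodes in polynomial time, without knowing the channel, has error probability tending to one on the worst channel of the family.
\end{enumerate}
\end{theorem}

Consequently, no polynomial--time scheme satisfies (\ref{fs}) with a fixed penalty smaller than $C_k$, even if the additive term is relaxed to $o(1)$.

\medskip\noindent
{\it Proof.} The channels are indexed by the functions $\tau:\{0,1\}^b\to\{0,1\}^b$. The noise consists of independent frames of $(k+1)b$ bits, the last of which may be truncated. Each frame has the form
\[
\big(u_1,\ldots,u_k,\ \tau(u_1)\oplus\cdots\oplus\tau(u_k)\oplus\boldsymbol e\big),
\]
where the $u_i$ are uniform and $\boldsymbol e$ consists of $b$ independent Bernoulli$(\eta)$ bits.

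The log--likelihood is a finite--state metric. Its state records the position in the frame, the part of the current $u_i$ that has been read, and the running sum of the values of $\tau$. This requires at most $(k+1)bM^2\le M^3=S$ states for large $b$.

The information density is $n+\log P_Z(\bZ)$. Its distribution does not depend on $\tau$, and after division by $n$ it converges in probability to $C_k$. The ML metric is equivalent to $U_p$ with $p(\bx|\by)=P_Z(\bx\oplus\by)$, so (a) follows from (\ref{exhaustive}).

For (b), choose $\tau$ uniformly at random. Its $b$ output coordinates are independent random Boolean functions, and there are at most $n=M^{k/3}$ frames. Replace the last $b$ bits of all frames by uniform bits, one coordinate at a time. Distinguishing two consecutive hybrids is an instance of the problem in Assumption A, because the other coordinates can be simulated from the $u_i$. Choosing the coordinate at random shows that every polynomial--time algorithm has advantage $b\cdot o(1/b)=o(1)$ in distinguishing $\bZ$ from a uniform word.

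Given a word $\boldsymbol z$, draw the code and a message, encode, add $\boldsymbol z$, decode, and test whether the result is correct. This is a polynomial--time test. If $\boldsymbol z$ is uniform, the received word is independent of the message, and the test passes with probability at most $2^{-nR}$. Hence the probability of correct decoding, averaged over $\tau$, is $o(1)$. This proves (b). $\Box$

\end{document}
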